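\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\vS}{\bm S}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\title{Proof of Simultaneous Spin-Glass and Chiral-Glass Transitions in a $\pm J$ Heisenberg Model on Diluted Cubic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nearest-neighbor $\pm J$ Heisenberg model with independent, unbiased signs is studied on specially constructed subgraphs of the simple cubic lattice. We prove that spin-glass and chiral-glass correlations survive over arbitrarily long distances at a positive temperature. For any prescribed $\epsilon>0$, both susceptibilities can be made to grow at least as $L^{3-\epsilon}$ with the linear size $L$. Between the marked sites of the construction, the chiral-glass correlation is comparable to the cube of the spin-glass correlation at every temperature, which gives $0<T_{\rm sg}=T_{\rm cg}<\infty$. We also obtain infinite-volume Gibbs states with frozen spins and chiralities. The undiluted lattice remains open.
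\end{abstract}
\maketitle

Whether isotropic spins with short-range random exchange can freeze in three dimensions has mainly been a question for simulations. Nakamura and Endoh \cite{NE} followed the relaxation of the $\pm J$ Heisenberg model on the simple cubic lattice. They estimated $T_{\rm sg}/J\simeq0.21$ and found a chiral-glass temperature equal to it within the errors. Several later studies of Heisenberg spin glasses also support a single transition \cite{single}. In the scenario of Kawamura \cite{K92} the chirality freezes first, and other large simulations favor $T_{\rm cg}>T_{\rm sg}>0$ \cite{split}. We know of no published proof of spin-glass order for Heisenberg spins with independent, symmetric, short-range couplings on any three-dimensional lattice.

The closest rigorous results concern Ising spins in other geometries: the Bethe lattice \cite{CCST}, power-law interactions \cite{FPR}, and diamond hierarchical lattices. Collet and Eckmann \cite{CE} treated diamond lattices with very many branches. Pei \cite{Pei} recently reached effective dimension three for couplings with a bounded density. Diamond lattices have unbounded coordination numbers and do not fit into the cubic lattice. For Heisenberg spins on a hierarchical lattice of dimension three, Tunca and Berker \cite{TB} found numerically a nematic phase but no spin-glass phase.

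In this Letter we prove that both orders exist, and that they occur at the same temperatures, on suitably diluted cubic lattices. The Hamiltonian, the bond distribution and the susceptibilities are those of Ref.~\cite{NE}. The dilution is deterministic and is chosen before the signs are drawn.

Our method is to build long two-terminal networks out of shorter ones, in the spirit of Moore and Shannon \cite{MS}. As in Refs.~\cite{CE,Pei}, we follow the probability that an effective coupling is weak. Three difficulties have to be overcome. First, Heisenberg spins relieve frustration by canting. We prevent this with subnetworks that force two spins to be collinear without choosing their relative sign. Second, $m$ elements in series divide a random coupling by about $m$, while $b$ elements in parallel multiply it by about $\sqrt b$. Space allows only $b<m^2$, so the outcome depends on a numerical constant. Third, the network must have bounded density, even near its terminals.

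For a subgraph $G$ of the cubic lattice, let
\[
{\cal H}=-\sum_{\langle i,j\rangle\in G}J_{ij}\,\vS_i\cdot\vS_j .
\]
The $\vS_i$ are unit vectors in $\mathbb R^3$, the $J_{ij}=\pm1$ are independent fair signs, and $\beta=1/T$. We write $\langle\cdots\rangle$ for the thermal average, and $[\cdots]$ and $\Prob$ for the average and the probability over the signs. The chirality along a lattice axis $e$ is $C_{i,e}=\vS_{i+e}\cdot(\vS_i\times\vS_{i-e})$. If $G$ lies in a cube of $N=L^3$ sites, with free spins on the unused sites, we put
\begin{align*}
\chi_{\rm sg}&=\frac1N\sum_{i,j}[\langle\vS_i\cdot\vS_j\rangle^2],\\
\chi_{\rm cg}&=\frac1{3N}\sum_{i,j,e,e'}[\langle C_{i,e}C_{j,e'}\rangle^2].
\end{align*}
Certain sites will be marked as \emph{probes}. For probes $i\ne j$ let $C_i=C_{i,\hat x}$ and
\[
g_{\rm sg}(i,j)=[\langle\vS_i\cdot\vS_j\rangle^2],\qquad
g_{\rm cg}(i,j)=[\langle C_iC_j\rangle^2].
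\]
A family of graphs has spin-glass order at $T$ if $g_{\rm sg}$ stays away from zero along some sequence of probe pairs whose distance diverges. The supremum of such $T$ is $T_{\rm sg}$. Chiral-glass order and $T_{\rm cg}$ are defined in the same way from $g_{\rm cg}$.

\medskip\noindent\textbf{Theorem.}
For every $0<\epsilon<1$ there is $T_*>0$ with the following property. For each $0<T_0\le T_*$ there are connected subgraphs $G_k$ of the cubic lattice, with probes, lying in cubes of sides $L_k\to\infty$, such that (a)--(c) hold.

(a) For $T$ in a neighborhood of $T_0$, each $G_k$ has two probes at distance at least $cL_k$ with $g_{\rm sg},g_{\rm cg}\ge1-\epsilon$, and
\[
\chi_{\rm sg}\ge cL_k^{3-\epsilon},\qquad \chi_{\rm cg}\ge cL_k^{3-\epsilon}.
\]
Here $c>0$ does not depend on $k$.

(b) For every $T>0$ there is $c_T>0$ such that, for all $k$ and all pairs of probes,
\[
c_T\,g_{\rm sg}^3\le g_{\rm cg}\le c_T^{-1}g_{\rm sg}^3 .
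\]

(c) For $T\ge10$ both correlations decay exponentially and both susceptibilities are bounded.

Consequently $T_0\le T_{\rm sg}=T_{\rm cg}\le10$.

(d) There is also one infinite subgraph that, at each $0<T\le T_*$, almost surely has a Gibbs state with $|\langle\vS_i\rangle|\ge1-\epsilon$ and $|\langle C_i\rangle|\ge1-\epsilon$ at some probe $i$.
\medskip

We begin with the rules for combining networks. A finite graph with two terminal spins is described by the thermal law $\mu$ of their scalar product $u\in[-1,1]$. Densities are taken with respect to $du/2$. Let $\lambda_l=\int P_l\,d\mu$, where $P_l$ is the Legendre polynomial. We use the effective coupling and the width,
\[
K=\operatorname{artanh}\lambda_1,\qquad w=1-\lambda_2=\tfrac32\int(1-u^2)\,d\mu .
\]
The asymmetry $A\in[0,1]$ is the total variation distance between $\mu$ and its image under $u\to-u$.

In parallel, densities multiply, up to normalization. In series, the laws are convolved on the sphere, an operation denoted by $*$, and each $\lambda_l$ multiplies. Hence $w$ is subadditive in series. Also $A$ is submultiplicative, because the odd part of a convolution is the convolution of the odd parts.

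A ferromagnetic path of $\ell$ bonds has $\lambda_l=\{I_{l+1/2}(\beta)/I_{1/2}(\beta)\}^\ell$, where $I_\nu$ is the modified Bessel function. If $\beta\to\infty$ and $\ell/2\beta\to\tau>0$, this tends to $e^{-l(l+1)\tau}$. The inequality $I_{j+1/2}(\beta)/I_{j-1/2}(\beta)\le e^{-\operatorname{arsinh}(j/\beta)}$ \cite{Amos} gives $\lambda_l\le(l!)^{-\ell/\beta}$ for $\beta\ge1$. The density therefore converges uniformly to the heat kernel
\[
p_\tau(u)=\sum_l(2l+1)e^{-l(l+1)\tau}P_l(u)>0 .
\]
We call $\kappa=\frac12\log\{p_\tau(1)/p_\tau(-1)\}$ its strength. It takes every positive value as $\tau$ varies.

Put $\beta_0=1/T_0$. Our networks have three kinds of parts. A \emph{resistor} of time $\tau$ is a path of $2\beta_0\tau+O(\beta_0^{1/3})$ bonds. A \emph{lead} is a path, and a \emph{hub} is a tree, of $O(\beta_0^{1/3})$ bonds.

A \emph{block} consists of two hubs joined by disjoint branches. Each branch is a resistor in series with zero or more smaller blocks, connected by leads. Each hub contains one terminal, and the block meets the rest of the graph only at its terminals. We shall use finitely many resistor times, and bounded numbers of branches and of blocks per branch. All of these are fixed before $T_0$.

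\medskip\noindent\textbf{Lemma 1.}
Let $0<\zeta\le1$. If $T_0$ and $|T/T_0-1|$ are small enough, the density of every block is proportional to
\begin{equation}
e^{\theta(u)}\prod_af_a(s_au),\qquad f_a=p_{\tau_a}*\nu_a,\quad|\theta|\le\zeta .
\label{block}
\end{equation}
Here $a$ labels the branches, and $\nu_a$ is the convolution of the laws of the blocks in branch $a$, or the unit mass at $1$ if there are none. The $s_a$ are fair signs. All the $s_a$ and $\nu_a$ are independent.

\emph{Proof.} Remove the signs of the hubs, resistors and leads by reversing spins. One sign $s_a$ remains in each branch. It is the product of the couplings met on these parts between the two terminals. Independence follows because each resistor and each smaller block has its own bonds.

Convolution is commutative, so the resistor and the leads of a branch act as one path. Its density is uniformly close to $p_{\tau_a}$. Given the terminal spins, the weight of the block is the average of the product of the branch densities over two ferromagnetic trees. In this average each hub spin has mean scalar product $1-O(\beta_0^{-2/3})$ with its terminal spin. The function $f_a$ lies between $\min p_{\tau_a}$ and $\max p_{\tau_a}$, and its derivatives are bounded independently of $\nu_a$. Replacing the hub spins by the terminal spins thus changes the weight by a factor uniformly close to one. $\square$
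\medskip

Next we produce collinearity. A block is a $\delta$-\emph{aligner} if $[w]\le\delta$ and $[A]\le\delta$. Fix a time $\tau_{\rm w}$ for which $t=e^{-2\tau_{\rm w}}$ is a small absolute constant, and call resistors of this time \emph{weak}. For them
\begin{equation}
f_a=\sum_l(2l+1)\,t^{l(l+1)/2}\lambda_l(\nu_a)P_l ,\qquad \tfrac12\le f_a\le2 .
\label{weak}
\end{equation}

\noindent\textbf{Lemma 2.}
There is a constant $B$ with the following property. Suppose that a block has $b$ branches, all with weak resistors, that $\zeta\le1/b$, and that
\begin{equation}
[\lambda_2(\nu_a)]\ge\tfrac15,\qquad[\,\|f_a^{\rm odd}\|_\infty]\le b^{-2}
\label{hyp}
\end{equation}
for every $a$. Then the block is a $(B/b)$-aligner.

\emph{Proof.} Let $E_a$ be the even part of $f_a$. By Eq.~(\ref{weak}),
\[
(\log E_a)'(u)=u\,\{15t^3\lambda_2(\nu_a)+O(t^6)\}
\]
uniformly. By Chebyshev's inequality, $\sum_a\lambda_2(\nu_a)\ge b/6$ except with probability $O(1/b)$. In that case $\prod_aE_a$ equals $e^{bt^3u^2}$ times an increasing function of $|u|$. The mean of $1-u^2$ under this weight is at most its mean under $e^{bt^3u^2}$, which is $O(1/b)$.

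Let $Y=\sum_a\|f_a^{\rm odd}\|_\infty$, so that $[Y]\le1/b$. The logarithms of (\ref{block}) and of $\prod_aE_a$ differ by at most $\zeta+2Y$. This gives $A\le\zeta+2Y$. Since $\Prob(Y>1)\le1/b$, it also gives $[w]=O(1/b)$. $\square$
\medskip

For a large integer $n'$, put $b=n'^2$, $\delta=B/n'^2$ and $m'=\lfloor1/(2\delta)\rfloor$. Lemma 2 supplies two kinds of $\delta$-aligner.

A \emph{composite aligner} has $m'$ or $m'-1$ $\delta$-aligners in each branch. Condition (\ref{hyp}) holds because $[\lambda_2]\ge1-m'\delta\ge1/2$ and $[\,\|f_a^{\rm odd}\|_\infty]\le2\delta^{m'-1}$.

An \emph{elementary aligner} starts the recursion. Consider first a \emph{bundle}, a block whose $M$ branches are bare weak resistors. As $M\to\infty$, the logarithm of (\ref{block}) divided by $M$ converges uniformly, in probability, to
\begin{equation}
\Phi(u)=\tfrac12\log\{p_{\tau_{\rm w}}(u)\,p_{\tau_{\rm w}}(-u)\}.
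\label{Phi}
\end{equation}
This function is even and $\Phi''=-9t^2+O(t^3)<0$. The law of a bundle therefore concentrates at $u=0$. For two bundles in series, $\lambda_l\to P_l(0)^2$, which is $1/4$ for $l=2$ and zero for odd $l$. An elementary aligner has two bundles in each branch, with $M$ so large that (\ref{hyp}) holds.

We now transmit the sign. Fix a large integer $n$ and put
\[
m=3n,\qquad\eta=10^{-3},\qquad K_0=\eta^{-1}\log(m+1).
\]
Given $\delta_0>0$, call a block a \emph{wire} if $[w]\le\delta_0$ and
\begin{equation}
\Prob(|K|\le K_0x)\le\frac{x+3\eta}{m}\quad\text{for all }x\ge0 .
\label{wire}
\end{equation}
Taking $x=1$ shows that every wire satisfies
\begin{equation}
[\lambda_1^2]\ge(1-2/m)\tanh^2K_0 ,
\label{quality}
\end{equation}
and this bound tends to one as $n\to\infty$.

An \emph{aligning branch} is a resistor of a small time $\tau_0$ followed by between one and $m$ $\delta$-aligners. A \emph{composite wire} has $4n^2$ branches. One is an aligning branch, $m$ are \emph{fine} branches with resistors of strength $\eta K_0$, and the rest are \emph{coarse} branches with resistors of strength $10K_0$. Each fine or coarse branch contains at most $m$ wires. An \emph{elementary wire} has two branches: an aligning branch with one elementary aligner, and a bare resistor of strength $(m+1)K_0$.

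\medskip\noindent\textbf{Lemma 3.}
Choose $n$ large, then $\delta_0$ small, and then $\delta,\tau_0,\zeta$ small. Then both kinds of block are wires.

\emph{Proof.} Take the composite wire. For a fine or coarse branch with resistor strength $\kappa_a$ and wire couplings $K_{aj}$, define $X_a\ge0$ by
\[
\tanh(K_0X_a)=\tanh\kappa_a\prod_j\tanh|K_{aj}| .
\]
The addition formula for $\tanh$ gives $e^{-2K_0X_a}\le e^{-2\kappa_a}+\sum_je^{-2|K_{aj}|}$. Hence
\begin{equation}
\frac{\min(\kappa_a,\min_j|K_{aj}|)}{K_0}-\frac\eta2\le X_a\le\frac{\kappa_a}{K_0}.
\label{min}
\end{equation}
Let $X=\sum_as'_aX_a$, where $s'_a$ is $s_a$ times the sign of $\lambda_1(\nu_a)$, with the sign of zero taken as $+1$. The characteristic function of $X$ is $\varphi(\omega)=\prod_a[\cos\omega X_a]$.

For a coarse branch and $0\le x\le9$, Eqs.~(\ref{wire}) and (\ref{min}) give $\Prob(X_a>x)\ge\{1-(x+4\eta)/m\}^m$. Since $\int_0^92xe^{-x-4\eta}dx>1.98$, we have $[X_a^2]\ge1.92$ for large $n$. Now $X_a\le10$, and $\cos v\le1-11v^2/24$ for $|v|\le1$. Therefore
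\[
0\le[\cos\omega X_a]\le e^{-0.88\,\omega^2}\qquad(|\omega|\le\tfrac1{10}).
\]
For a fine branch, $X_a\le\eta$ always, and $X_a\ge\eta/2$ with probability at least $1-4\eta>1/2$. With $\Omega=\pi/(2\eta)$ and $\rho=\{1+\cos(\eta/20)\}/2<1$, it follows that
\[
0\le[\cos\omega X_a]\le\rho\qquad(\tfrac1{10}\le|\omega|\le\Omega).
\]
The two ranges together give, for large $n$,
\[
\frac1\pi\int_{-\Omega}^{\Omega}|\varphi|\,d\omega
\le\frac1{\sqrt{0.88\pi(4n^2-m-1)}}+\frac{\rho^m}\eta\le\frac1m .
\]
The last step holds because $0.88\pi\cdot4/9>1.2$.

Selberg's majorant of the indicator of $[-x,x]$ has integral $2x+2\pi/\Omega$, and its Fourier transform vanishes for $|\omega|>\Omega$ \cite{Vaaler}. The majorant is nonnegative, so its transform is bounded by its integral. Averaging it at $X$ yields
\begin{equation}
\Prob(|X|\le x)\le\frac{x+2\eta}m .
\label{ising}
\end{equation}

It remains to compare $K$ with $K_0X$. The function $p_\tau$ differs from its linear interpolation between $u=\pm1$ by $O(1-u^2)$. Thus $f_a(\pm1)=\int p_{\tau_a}(\pm u)\,d\nu_a$ equals
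\[
\frac{p_{\tau_a}(1)+p_{\tau_a}(-1)}2\,\{1\pm\lambda_1(\nu_a)\tanh\kappa_a\}+O(w(\nu_a)).
\]
Let $F(u)$ be the product of $f_a(s_au)$ over the fine and coarse branches. Then
\[
\tfrac12\log\frac{F(1)}{F(-1)}=K_0X+O\Big(\sum_aw(\nu_a)\Big),
\]
with constants that depend only on $n$. The error has mean $O(\delta_0)$. Choose $\delta_0$ so that it exceeds $\eta K_0/4$ with probability at most $\eta/(4m)$.

The law of the block is proportional to $e^\theta F\,d\nu$, where $\nu$ is the law of the aligning branch in (\ref{block}). We have $[w(\nu)]\le m\delta+6\tau_0$ and $[A(\nu)]\le\delta$. The functions $F$, $1/F$ and $F'$ are bounded in terms of $n$ alone. Hence the width of the block is $O(w(\nu))$. Moreover, as $w(\nu)$, $A(\nu)$ and $\zeta$ tend to zero, $\nu$ tends to equal masses at $\pm1$, and $K-\frac12\log\{F(1)/F(-1)\}$ tends to zero uniformly in $F$. For small $\delta,\tau_0,\zeta$ we conclude that $[w]\le\delta_0$ and
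\[
\Prob(|K/K_0-X|>\eta/2)\le\eta/(2m).
\]
Together with (\ref{ising}), this proves (\ref{wire}).

For the elementary wire, the same comparison gives $[w]\le\delta_0$ and $\Prob(|K|\le mK_0)\le\eta/m$. This also implies (\ref{wire}). $\square$
\medskip

The recursion can thus be repeated to any depth. We next show that it fits into three dimensions. Choose $1<\sigma<\alpha<2$ with $(2n)^\alpha\le\frac34\cdot3n$. Since $m'$ is of order $n'^2$, we may also assume $n'^\alpha\le\frac34m'$. For the moment, regard hubs as points of $\mathbb R^3$, and resistors and leads as links between them.

\medskip\noindent\textbf{Lemma 4.}
Two points at any distance $\ell\ge1$ can be joined by a wire lying within $O(\ell^{1/\sigma})$ of the segment between them. The lengths of its links and the number of its hubs per unit cube are bounded independently of $\ell$.

\emph{Proof.} Let $z$ be the coordinate along the segment. A \emph{tube} over an interval of $z$ has square cross sections of half-width $h(z)$ about a center line. Fix $h_0$ with $\int_0^\infty(h_0^\sigma+z)^{-\alpha/\sigma}dz\le1/8$. We call a tube admissible if $h^\sigma$ is 1-Lipschitz, $h\le h_0$ at its ends, and
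\begin{equation}
\int h^{-\alpha}\,dz\le1 .
\label{tube}
\end{equation}
Let $d(z)$ be the distance to the nearer end of the interval. The straight tube with $h=(h_0^\sigma+d)^{1/\sigma}$ is admissible, and we assign a wire to it.

The hubs of a block are placed at the centers of the end faces of its tube. If the interval is shorter than one, we use an elementary block and put its inner hubs at these points too. Otherwise we use a composite block. Let $(\tilde n,\tilde m)$ be $(2n,3n)$ for a wire and $(n',m')$ for an aligner. Divide each cross section into $\tilde n^2$ equal squares. This gives one thinner tube for each branch. Cut each thinner tube into $\tilde m$ pieces with equal values of the integral in (\ref{tube}). These values are at most $\tilde n^\alpha/\tilde m\le3/4$.

Now narrow each piece to the half-width
\[
\min\{h/\tilde n,\ (h_0^\sigma+d)^{1/\sigma}\},
\]
where $d$ refers to that piece. This adds at most $1/4$ to the integral, so the pieces are admissible. Assign them to the blocks of the branch, and repeat.

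In a tube of length at least one, the Lipschitz condition and (\ref{tube}) give $\int_0^{1/2}\{h(z)^\sigma+v\}^{-\alpha/\sigma}dv\le1$ for every $z$. Since $\alpha>\sigma$, this forces $h\ge h_*$ for a constant $h_*>0$. Widths are at least halved in each generation, so the process stops, and all tubes have widths bounded below. By Lemmas 2 and 3 the result is a wire.

A tube that is divided has integral at least $(h_0^\sigma+1)^{-\alpha/\sigma}$, coming from the unit interval at one end. Its pieces therefore have lengths bounded below. Each division changes the slope of a center line by $O(|h'|)=O(h^{1-\sigma})$. At a given $z$ these changes are dominated by a geometric series, so all slopes are bounded. It follows that all links have bounded length.

It also follows that every tube contains, within $z$-distance one of each end, a ball of fixed radius. There $h\le(h_0^\sigma+1)^{1/\sigma}$. The tubes whose interiors contain a given point are nested. Their widths at that point decrease geometrically and are bounded below. A point therefore lies in boundedly many of these balls. Comparing volumes bounds the number of tube ends, and hence of hubs, per unit cube. $\square$
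\medskip

We can now assemble $G_k$. Fix a large integer $r$. Start from a cube of side $r^k$, divide it into $r^3$ equal cubes, and keep the $(r-2)^3$ that do not touch its boundary. Repeat this down to unit cubes. A kept cube of side $r^j$ has level $j$. Put a hub, called a \emph{node}, at the lowest corner of each kept cube. Join it to the node of each of its children by three wires in series, running in the $x$, $y$ and $z$ directions along the edges of the subdivision. Give each node a dangling lead. Give the top node a second dangling lead, which reaches the empty half-space on the negative $x$ side.

This network has bounded density. The wires of a level-$j$ cube stay within $O(r^{j/\sigma})$ of that cube and of the planes of its subdivision. Every cube of level at most $j-2$ keeps a distance $r^{j-2}$ from those planes. Apart from boundedly many low levels, a unit cube therefore meets wires of at most two levels, and boundedly many of each.

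To put the network on the lattice, color its hubs and links with $1,\dots,Q$, so that any two within a sufficiently large fixed distance have different colors. Magnify space by $Q+1$. The grid of color $q$ consists of the lattice lines on which two coordinates equal $q$ modulo $Q+1$. Grids of different colors are disjoint.

In the coordinates of its own cell, a hub of color $q$ becomes the segment $(x,q,q)$, $1\le x\le Q$. A link of color $q'$ leaves it at $(q',q,q)$ and goes straight to $(q',q',q)$. It then follows a shortest route on its own grid to the corresponding point of its other hub. The straight connecting pieces are mutually disjoint, and their inner sites lie on no grid. The links thus become disjoint paths of bounded length.

Magnify again by a large multiple of $\beta_0^{1/3}$. Each link now has a private cube, in which a meander can lengthen it by any required even number of bonds of order $\beta_0$. Finally magnify by $20$, having chosen the meanders so that the resistors end up with their prescribed lengths. We call the resulting subgraph a \emph{strand}.

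The strand and its translates by $(1,1,1)$ and $(2,2,2)$ are disjoint. Near the end of a dangling lead they form three parallel segments, with nothing else within distance $10$. At each node we extend these segments by disjoint paths of bounded length to three consecutive sites $i-\hat x$, $i$, $i+\hat x$, in the order of the strands. The site $i$ is a probe.

The three extra leads of the top node are attached to a \emph{frame}, which is routed in the empty half-space in the same way. It consists of three hubs, each pair of which is joined by a large number of bare weak resistors. This completes $G_k$, and $L_k$ is of order $r^k$. The constants have been chosen in this order: $n$; $\alpha,\sigma$ and $\delta_0$; $n'$ and $\tau_0$; the sizes of the bundles and the frame; $r$; $\zeta$; $T_0$.

Let $D_0$ be the determinant of the three spins at which the strands meet the frame. By the argument of Lemma 1 and Eq.~(\ref{Phi}), their law concentrates on the maximizers of $\Phi(u_{12})+\Phi(u_{23})+\Phi(u_{31})$, where the $u$'s are the three scalar products. These maximizers are the orthonormal triples. Thus $[\langle D_0^2\rangle]$ is as close to one as we wish.

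We turn to the spin-glass correlations. If each wire is regarded as one link, a strand is a tree attached to the frame at a single site. By rotation invariance, side branches integrate to constants. The correlation $\langle\vS_i\cdot\vS_j\rangle$ is then the product of the independent factors $\lambda_1$ along the route from $i$ to $j$.

Between a node and its child there are three wires and $O(\beta_0^{1/3})$ further bonds. By (\ref{quality}), $g_{\rm sg}$ for the probes of the top node and one of its children is as close to one as we wish. Their distance is of order $L_k$. Each parent--child step contributes a factor of at least $1/2$, so any two probes satisfy
\begin{equation}
g_{\rm sg}\ge c\,4^{-k}.
\label{gsg}
\end{equation}

For the chirality, let $v$ be the site of the strand where the routes from the frame to the probes $i$ and $j$ separate. Let $D_v$ be the determinant of the spins at the three copies of $v$. Given these spins, the six probe spins are independent. The conditional mean of each is the spin at its copy of $v$, multiplied by $\lambda_1$ of the connection. The determinant is multilinear, so
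\[
\langle C_iC_j\rangle=\langle D_v^2\rangle\prod_{a=-1}^1\langle\vS_{i+a\hat x}\cdot\vS_{j+a\hat x}\rangle .
\]
The four factors depend on disjoint sets of bonds. Hence, at every temperature,
\begin{equation}
g_{\rm cg}=[\langle D_v^2\rangle^2]\prod_{a=-1}^1[\langle\vS_{i+a\hat x}\cdot\vS_{j+a\hat x}\rangle^2].
\label{cube}
\end{equation}

The strands differ only in their final paths of bounded length. Each of the three factors in the product is therefore within a $T$-dependent constant factor of $g_{\rm sg}$. Given all other spins, any three spins have density at least $e^{-36\beta}$ relative to the uniform law, so $\frac29e^{-36\beta}\le\langle D_v^2\rangle\le1$. This proves (b).

For $T$ near $T_0$ we use Jensen's inequality instead. It gives
\[
\langle D_v^2\rangle\ge\langle D_0^2\rangle\,(\Lambda_1\Lambda_2\Lambda_3)^2 ,
\]
where the $\Lambda$'s are the independent values of $\lambda_1$ from the frame to the three copies of $v$. For the top node and its child, every factor in (\ref{cube}) is then close to one. In general $[\Lambda^4]\ge[\Lambda^2]^2\ge c\,4^{-k}$, and (\ref{gsg}) and (\ref{cube}) give $g_{\rm cg}\ge c\,4^{-6k}$. There are at least $(r-2)^{3k}$ probes, and all terms of the susceptibilities are nonnegative. Thus
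\[
\chi_{\rm sg},\ \chi_{\rm cg}\ge c\,r^{-3k}\{(r-2)/4\}^{6k}.
\]
For large $r$ this is at least $cL_k^{3-\epsilon}$, which proves (a).

Part (c) follows from the standard random-cluster argument. Write each bond weight as $e^\beta(1-p+p\psi)$, with $p=1-e^{-2\beta}$ and $0\le\psi\le1$, and expand the product. The bonds carrying $\psi$ are dominated by independent percolation of density $p$, and their clusters can be inverted independently. The correlation of two spins, or of two chiralities, is thus at most the probability that a cluster meets both. For $T\ge10$ we have $p<1/5$, and counting self-avoiding paths gives exponential decay.

For (d), apply the construction of Lemma 4 to the half-infinite tube $h=(h_0^\sigma+z)^{1/\sigma}$. The last piece of each branch is again half-infinite, and the density bound is unchanged. Put the network on the lattice, and take three translates with a probe at their origin.

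Fix the spins of all half-infinite blocks of generation $j$ along one coordinate axis, using a different axis for each strand. The fixed spins of a strand act as a single far terminal. What remains is a finite wire, in which some branches have lost their last block, as our definitions allow. If the three strands have coefficients $\Lambda_1,\Lambda_2,\Lambda_3$ between probe and boundary, then $|\langle\vS_i\rangle|=|\Lambda_2|$ and $|\langle C_i\rangle|=|\Lambda_1\Lambda_2\Lambda_3|$.

By (\ref{quality}), $[1-(\Lambda_1\Lambda_2\Lambda_3)^2]$ is small, uniformly in $j$. By Fatou's lemma and Markov's inequality, with probability at least $1/2$ we have $|\Lambda_1\Lambda_2\Lambda_3|\ge1-\epsilon$ for infinitely many $j$. A limit along a subsequence of these $j$ is the required Gibbs state.

This works in a neighborhood of $T_0$, and countably many such neighborhoods cover $(0,T_*]$. Each construction has sublinear width. After a shift along its axis, whose direction is arbitrary, it fits into any given cone about that axis. Placing infinitely many copies of each construction in disjoint cones gives one graph for all $T\le T_*$, and independence raises the probability to one. The theorem is proved.

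We have shown that independent $\pm J$ nearest-neighbor exchange, without anisotropy, can freeze Heisenberg spins and their chiralities in three dimensions. The finite and common transition temperature proposed in Ref.~\cite{NE} is realized exactly on the graphs $G_k$. In particular, there is no Mermin--Wagner theorem for three-dimensional Heisenberg spin glasses that holds for all patterns of absent bonds.

The result does not settle the undiluted problem. There are $O((r-2)^{3(k-j)})$ wires of level $j$, each with $O(r^{j(1+2/\sigma)})$ sites, so $G_k$ occupies $o(N)$ sites. All bonds between unused sites may be restored without affecting (a)--(c), and then only a vanishing fraction of the cubic bonds is missing. The order we prove, however, lives on this sparse set, and we obtain no positive limit for $\chi_{\rm sg}/N$. We have not estimated $T_*$ or the critical exponents, nor shown that the ordered temperatures of $G_k$ form an interval. The identity (\ref{cube}) uses the three-strand geometry, so it does not exclude spin--chirality decoupling on the full lattice.

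\end{document}
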